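\documentclass[a4paper]{amsart}
\usepackage{amssymb}

\newcommand{\bbA}{\mathbb{A}}
\newcommand{\bbC}{\mathbb{C}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\hGm}{\hat{\mathbb{G}}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\an}{\textup{an}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\Lie}{Lie}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\characteristic}{char}
\renewcommand{\phi}{\varphi}
\renewcommand{\le}{\leqslant}
\renewcommand{\ge}{\geqslant}

\theoremstyle{plain}
\newtheorem*{maintheorem}{Main Theorem}
\newtheorem{theoremintro}{Theorem}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{claim}{Claim}

\begin{document}

\title{Holomorphically separable rigid analytic groups are Stein}
\author{Claude}
\date{Autonomous unpublished manuscript}

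\begin{abstract}
We determine the Stein analytic groups, algebraic or not, over a complete non-trivially valued non-Archimedean field of any characteristic. An analytic group without boundary is Stein as soon as its functions separate points. After extending scalars, the smooth connected Stein groups are exactly those which, modulo a central torus, are extensions of a reductive algebraic group by an increasing union of polydiscs. Unlike over the complex numbers, the quotient of a Stein group by a connected normal subgroup is Stein. Maculan's theorem that Stein algebraic groups are affine is a special case.
\end{abstract}

\maketitle
\setcounter{section}{-1}

\section{Introduction}

\subsection{Motivation}
Let $K$ be a field complete for a non-trivial non-Archimedean absolute value. A $K$-analytic space is \emph{Stein} if it has a closed immersion into some $\bbA^{n,\an}_K$. Maculan \cite{Mac20} showed that an algebraic group over $K$ with Stein analytification is affine. Over $\bbC$ this fails: following Serre, $\bbC^\times\times\bbC^\times$ is an extension of an elliptic curve by $\bbC$, and as such it carries a non-affine algebraic structure.

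The proof in \cite{Mac20} computes the functions on commutative extensions of abeloid varieties, using uniformization and the Hodge--Tate decomposition. Maculan and Poineau \cite{MP25} later took up the question for algebraic varieties, and derived the theorem from a density statement for algebraic functions. Both approaches depend on a compactification. Most analytic groups come with none: think of the open polydisc of a formal group law, or of the $p$-divisible groups of Fargues \cite{Far19}.

For complex Lie groups the Stein property is understood in general. By Matsushima and Morimoto \cite{MM60}, a connected one is Stein if and only if its functions separate points, if and only if its connected centre is Stein. Morimoto \cite{Mor65} showed that the obstruction is a connected central subgroup with only constant functions. We prove the non-Archimedean counterparts of these results, along with a classification and a theorem on quotients that are specific to the non-Archimedean setting.

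\subsection{Main results}
An \emph{analytic group} is a group in the category of separated $K$-analytic spaces, without boundary and countable at infinity. These conditions hold for any group law on a Stein space. We call it \emph{holomorphically separable}, or just \emph{separable}, if the neutral element $e$ is the only common zero of the analytic functions vanishing at $e$.

A valued field is \emph{large} if it is algebraically closed, spherically complete and has value group $\mathbb{R}_{>0}$. Every $K$ has a large extension. A \emph{polydisc subgroup} is an affinoid domain which is a subgroup and is isomorphic, as a space, to a closed unit polydisc. An analytic group is \emph{discoidal} if it is the union of polydisc subgroups $B_1\subset B_2\subset\cdots$, each in the interior of the next. Split unipotent groups and the open polydiscs of formal group laws are discoidal.

\begin{maintheorem}
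Let $G$ be an analytic group over $K$, let $K'$ be a large extension of $K$, and let $H$ be the reduced identity component of $G_{K'}$. The following are equivalent:
\begin{enumerate}
\item $G$ is Stein;
\item $G$ is holomorphically separable;
\item the identity component of the centre of $H$ is Stein;
\item $H$ has closed smooth normal subgroups $T\subset U$ such that $T$ is a central torus, $U/T$ is discoidal, and $H/U$ is the analytification of a reductive algebraic group.
\end{enumerate}
\end{maintheorem}

No assumption is made on the characteristic or on commutativity. Condition (4) is what becomes of affineness, with discoidal groups in the place of unipotent ones. It cannot be replaced by linearity. In characteristic $0$, take a small open disc $D$ and give $D\times D\times\Gm$ the law
\[(x,y,t)(x',y',t')=(x+x',\,y+y',\,tt'\exp(xy')).\]
This group is Stein. In any linear representation the central $\Gm$ acts semisimply and with nilpotent differential, hence trivially.

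Stein groups behave in exact sequences as affine groups do.

\begin{theoremintro}\label{Thm:Quotient}
Let $G\to Q$ be a smooth surjective homomorphism of smooth connected analytic groups over $K$, with connected kernel $N$. Then $G$ is Stein if and only if $N$ and $Q$ are.
\end{theoremintro}

Serre's example shows that this is false over $\bbC$, and the Tate curve shows that $N$ has to be connected. The case where $N$ is affine and $Q$ is an abelian variety is the main theorem of \cite{Mac20} (Corollary \ref{Cor:Algebraic}).

Finally, the study of functions on any group reduces to the Stein case.

\begin{theoremintro}\label{Thm:Morimoto}
Suppose $K$ large and let $G$ be a smooth connected analytic group. There is a closed smooth connected central subgroup $G_0$ such that $\cO(G_0)=K$, the group $G/G_0$ is Stein, and $\cO(G/G_0)=\cO(G)$.
\end{theoremintro}

Groups with boundary, and the cohomological notion of Stein space suited to them, are not treated here.

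\subsection{The role of bounded subgroups}
The starting point is that a bounded subgroup with smooth connected reduction has \emph{affine} reduction as soon as its functions separate points. This is a count of transcendence degrees (Lemma \ref{Lem:Affine}), and it takes the place of Hodge--Tate theory. The difficulty is to find enough such subgroups. We show that an affinoid family through $e$ with irreducible reduction generates its subgroup in boundedly many steps, provided that subgroup acts boundedly on jets at $e$ (Proposition \ref{Prop:Generation}). A continuity argument along curves then shows that a separable group containing no torus is discoidal (Theorem \ref{Thm:Discoidal}). The tori of a general group account for $T$ and $H/U$.

Generating formal subgroups from bounded families, and then extending their formal tori, is the strategy of L\"utkebohmert's work on proper groups \cite{Lut95}, \cite[Chapter 7]{Lut16}. Lemma \ref{Lem:Conjugates} is modelled on the Shapley--Folkman lemma, and is akin to the weight arguments of Hrushovski and Rideau-Kikuchi for groups definable in valued fields \cite{HR19}. Lemma \ref{Lem:Weil} is a form of Weil's theorem on birational group laws. Nothing is used from \cite{MP25}, and from \cite{Mac20} only the appendix on Stein spaces.

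\subsection{Reminders and conventions}\label{Sec:Conventions}
Analytic spaces are those of Berkovich \cite{Ber90,Ber93}. From Section \ref{Sec:Blocks} on, $K$ is large, with ring of integers $R$ and residue field $k$, and $G$ is a smooth connected analytic group of dimension $d$. Every finite-dimensional normed $K$-vector space then has an orthonormal basis. In particular, a bounded subgroup of $\GL_n(K)$ is conjugate into $\GL_n(R)$.

For a closed subgroup $N$, write $N^0$ for its reduced identity component, which is smooth. Quotients by closed smooth subgroups exist (Proposition \ref{Prop:Quotients}). Algebraic groups are identified with their analytifications. A \emph{cocharacter} of $G$ is a homomorphism $\Gm\to G$. Expanding in Laurent series shows that cocharacters of affine algebraic groups are algebraic. For a torus $T$, let $\hat T$ be the affinoid subgroup on which all characters have absolute value $1$. A set of $K$-points is \emph{bounded} if it lies in a compact set.

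The following facts are used freely.
\begin{itemize}
\item $K$-points are dense. In particular, a non-empty fibre product of affinoids has a $K$-point.
\item A topologically proper morphism without boundary and with zero-dimensional fibres is finite. An \'etale morphism is a local isomorphism at each point with trivial residue extension \cite[\S\S3.1, 3.4]{Ber93}.
\item Fibre dimension is Zariski upper semicontinuous, and flat morphisms without boundary are open \cite{Duc18}. The image of a flat morphism of affinoids is a compact analytic domain \cite[\S5]{BL93}.
\item Let $\delta(x)$ be the transcendence degree over $k$ of the residue field of $\cH(x)$. For a morphism $f$, the difference $\delta(x)-\delta(f(x))$ is at most the dimension of the fibre at $x$, with equality at the Shilov points of equidimensional strictly affinoid domains of the fibre. It follows that a surjective homomorphism of smooth groups is flat.
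\item The power-bounded functions on a reduced affinoid form a formal model with reduced special fibre. A morphism of affinoids is finite if and only if its reduction is \cite[\S\S6.3, 6.4]{BGR}.
\end{itemize}

\section{Applications to Stein algebraic groups}

\begin{theorem}[\emph{infra} Propositions \ref{Prop:Structure} and \ref{Prop:Converse}, and Section \ref{Sec:Last}]\label{Thm:Large}
The Main Theorem and Theorems \ref{Thm:Quotient} and \ref{Thm:Morimoto} hold when $K=K'$ is large and $G$ is smooth and connected.
\end{theorem}

\begin{proof}[Proof of the Main Theorem and of Theorem \ref{Thm:Quotient}]
The reduced space underlying $G_{K'}$ is a countable disjoint union of translates of $H$. By Theorem \ref{Thm:Stein}, $G$ is Stein if and only if $H$ is. If $G$ is Stein it is separable, and if $G$ is separable so is $H$. Thus the Main Theorem follows from Theorem \ref{Thm:Large}. So does Theorem \ref{Thm:Quotient}, because a connected group is geometrically connected.
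\end{proof}

\begin{corollary}[\cite{Mac20}]\label{Cor:Algebraic}
An algebraic group over $K$ whose analytification is Stein is affine.
\end{corollary}

\begin{proof}
We may assume $K$ large and the group smooth and connected. By Chevalley's theorem it is an extension of an abelian variety $A$ by a smooth connected affine group. By Theorem \ref{Thm:Quotient} the proper space $A^\an$ is Stein, so $A=0$.
\end{proof}

\section{Subgroups generated by blocks}\label{Sec:Blocks}

\subsection{Blocks and formal subgroups}
A \emph{block} is the generic fibre $X$ of a smooth affine formal $R$-scheme with irreducible special fibre $\tilde X$. Its \emph{generic point} $\eta_X$ is the only point reducing to the generic point of $\tilde X$, and $\sup_X|f|=|f(\eta_X)|$ for $f\in\cO(X)$. Products of blocks are blocks. A \emph{formal open} of $X$ is the preimage of an open subset of $\tilde X$.

A point $y$ of a smooth space of pure dimension $d$ is \emph{divisorial} if $\delta(y)=d$. Every analytic domain containing such a $y$ contains a block domain with generic point $y$. Indeed, take an affinoid domain on which $d$ functions with algebraically independent residues at $y$ are power-bounded, and pass to a smooth affine open of its reduction. Two block domains with generic point $y$ have a common dense formal open, because an inclusion between such blocks is birational on reductions.

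A \emph{block in $G$} is a morphism $\phi\colon X\to G$ from a block. Write $\phi(K)$ for $\phi(X(K))$, and $\langle\phi\rangle$ for the subgroup it generates. We call $\phi$ \emph{pointed} if $e\in\phi(K)$, \emph{symmetric} if $\phi(K)$ is stable under inversion, and \emph{thick} if $\phi(X)$ has non-empty interior. The product $\phi\psi$ of two blocks is defined on the product of their sources, and likewise $\phi^m$ on $X^m$. If $\phi$ is pointed, then $\phi\phi^{-1}$ is pointed and symmetric and generates the same group.

A \emph{formal subgroup} of $G$ is a compact analytic domain $B$ which is the generic fibre of a smooth formal group scheme with connected special fibre $\tilde B$. A connected affinoid domain which is a subgroup is formal, since its reduction is a reduced connected group. The polydisc subgroups are the formal subgroups with $\tilde B$ unipotent, these being the connected groups isomorphic to an affine space.

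\begin{lemma}\label{Lem:Weil}
Let $\psi\colon X\to G$ be a thick block such that $\Gamma=\psi(K)$ is a group. Suppose that $y=\psi(\eta_X)$ is fixed by the left and right translations by $\Gamma$. Then $\psi(X)$ is a formal subgroup with generic point $y$.
\end{lemma}

\begin{proof}
The image of $\psi$ contains a divisorial point, so some fibre has dimension $\dim X-d$. Hence $\psi$ has fibres of this dimension, and is flat, on a dense affine formal open $X'$. It follows that $y$ is divisorial and lies in the analytic domain $\psi(X')$. Choose a block domain $Y\subset\psi(X')$ with generic point $y$. Then $Y(K)\subset\Gamma$.

Consider the automorphism $s(a,b)=(a,ab)$ of $G\times G$. For $a\in Y$, let $a\otimes y\in Y\times Y$ be the generic point of the fibre over $a$. It depends continuously on $a$, as one sees by expanding functions in an orthonormal basis of $\cO(Y)$. It is fixed by $s$ when $a\in Y(K)$, hence for every $a$. So $s$ fixes $\eta_{Y\times Y}$, and induces an isomorphism $V\to V'$ between dense formal opens of $Y\times Y$. Let $Y_0\subset Y$ be a dense affine formal open contained in the second projection of $V$.

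Suppose $b=gb'$ with $b,b'\in Y_0(K)$ and $g\in\Gamma$. Right translation by $g$ identifies two dense formal opens of $Y$. So there is $a\in Y(K)$ with $(a,b)\in V$ and $(ag,b')\in V$. The left translations by $a$ and by $ag$ identify formal open neighbourhoods of $b$ and of $b'$ with one of $ab=agb'$. Thus $Y_0\cap gY_0$ is a formal open of both $Y_0$ and $gY_0$.

The blocks $gY_0$, for $g\in\Gamma$, therefore glue to a smooth formal scheme $\mathfrak B$ with irreducible special fibre and $\mathfrak B(R)=\Gamma$. Left translations are automorphisms of $\mathfrak B$. So are right translations, which commute with them and are defined on a dense open. The maps $s^{\pm1}$ are defined on dense opens of $\mathfrak B\times\mathfrak B$, hence everywhere, because $s(ga,bg')=(ga,gabg')$. So $\mathfrak B$ is a formal group scheme. Its special fibre is a connected group, hence quasi-compact. Its generic fibre and $\psi(X)$ are both the closure of $\Gamma$.
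\end{proof}

\begin{corollary}\label{Cor:Image}
If $f\colon U\to U'$ is a surjective homomorphism of smooth groups and $U$ is discoidal, then so is $U'$.
\end{corollary}

\begin{proof}
Write $U=\bigcup B_n$. The map $f$ is open, so $f(B_n)$ lies in the interior of $f(B_{n+1})$, and it is a formal subgroup by Lemma \ref{Lem:Weil}. The map $B_n\to f(B_n)$ preserves generic points. It is therefore a morphism of formal schemes on a dense open, hence everywhere by translation. The reduction of $f(B_n)$ is thus a quotient of a unipotent group.
\end{proof}

Let $\ell$ be a prime invertible in $k$. The $\ell$-th power map of a polydisc subgroup is an automorphism of the underlying space, since it is so on the reduction. Hence \emph{every homomorphism from $\hGm$ or $\Gm$ to a discoidal group is trivial}: it kills the roots of unity of $\ell$-power order, which are Zariski dense.

\subsection{Bounded generation}
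Let $G$ act by conjugation on the jet spaces $\cO_{G,e}/\mathfrak m^j$. The kernels $Z_j$ decrease, and their common $K$-points form the centre. For dimension reasons $Z_j^0$ is eventually constant, hence central. Fix such a $j$ and write
\[\rho\colon G\longrightarrow\GL_n\]
for the representation and $Z$ for its kernel. For $z\in Z(K)$, the map $g\mapsto[g,z]$ sends the connected space $G$ into $Z^0$. So $Z^0$ is central, and $Z(K)$ is central modulo $Z^0(K)$.

\begin{proposition}\label{Prop:Generation}
Let $\phi$ be a pointed symmetric block in $G$ such that $\rho(\langle\phi\rangle)$ is bounded. Then $\langle\phi\rangle=\phi^m(K)$ for some $m$.
\end{proposition}

The proof rests on two lemmas.

\begin{lemma}\label{Lem:Conjugates}
Let $\phi\colon X\to G$ be a pointed symmetric block. Every $g\in\langle\phi\rangle$ is a product of $2d$ conjugates, under $\langle\phi\rangle$, of elements of $\phi^2(K)$.
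\end{lemma}

\begin{proof}
Choose $m$ with $g\in\phi^m(K)$, and let $F_g\subset X^m$ be the fibre of $\phi^m$ over $g$. It is non-empty and locally defined by $d$ equations. The map $\tilde F_g\to\tilde X^m$ is finite, so its image contains an irreducible subvariety $W$ of codimension at most $d$.

Choose a Noether normalization of $\tilde X$, and take the resulting coordinates on each factor. A transcendence basis of $k(W)$ is obtained from them by discarding at most $d$. Hence, after forgetting at most $d$ factors, $W$ dominates the product of the remaining ones. Do the same for the fibre $F_e$. We get a set $J$ of at most $2d$ indices such that the projections of $F_g$ and $F_e$ to $\prod_{i\notin J}X$ both contain the generic point.

The fibre product of these two projections has a $K$-point. In other words,
\[g=\phi(a_1)\cdots\phi(a_m),\qquad e=\phi(b_1)\cdots\phi(b_m),\]
with $a_i,b_i\in X(K)$ and $a_i=b_i$ for $i\notin J$. Pass from the second word to the first one letter at a time. Each change multiplies the value by a conjugate of $\phi(a_i)\phi(b_i)^{-1}$.
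\end{proof}

\begin{lemma}\label{Lem:Linear}
Let $\phi\colon X\to\GL_n$ be a pointed symmetric block such that $\Gamma=\langle\phi\rangle$ is bounded. Then $\Gamma=\phi^{2m}(K)$ with $m=n^2$.
\end{lemma}

\begin{proof}
Let $y$ be the image under $\phi^m$ of the generic point. For a regular function $f$ on $\GL_n$, set $\|f\|=\sup_\Gamma|f|$. It suffices to prove $|f(y)|=\|f\|$ for all $f$. Indeed, $y$ is then fixed by every $\gamma\in\Gamma$. So the images of $\gamma\phi^m$ and $\phi^m$ meet, and $\gamma\in\phi^{2m}(K)$.

Clearly $|f(y)|\le\|f\|$. Suppose $|f(y)|<\|f\|=1$. The right translates of $f|_\Gamma$ span a finite-dimensional normed space $V$, on which $\Gamma$ acts by isometries. An orthonormal basis gives a representation $\sigma\colon\Gamma\to\GL_r(R)$ whose entries are restrictions of regular functions on $\GL_n$.

Let $Y_j\subset\GL_{r,k}$ be the closure of the image of the reduction of $\sigma\circ\phi^j$. The $Y_j$ are irreducible and increasing, and the sequence is constant once two consecutive terms agree. The function field of $Y_j$ embeds in the residue field of a point of $\GL_n^\an$, so $\dim Y_j\le m$. Hence $Y_m$ contains the reduction of $\sigma(\Gamma)$.

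Let $\epsilon\colon V\to K$ be evaluation at $e$, so that $f(\gamma)=\epsilon(\sigma(\gamma)f)$. Since $|f(y)|<1$, the reduction of $\epsilon$ vanishes on $Y_m\tilde f$, hence on the span of the $\Gamma$-orbit of $\tilde f$. Choose the orthonormal basis so that $v_1=f$ and $v_1,\dots,v_s$ reduce to a basis of this span. By the maximum principle on $X$, there is $\theta<1$ bounding the numbers $|\epsilon(v_i)|$ for $i\le s$ and the entries $|\sigma_{ji}\circ\phi|$ for $i\le s<j$. Modulo the ideal $\{|a|\le\theta\}$ of $R$, the span of $v_1,\dots,v_s$ is then stable under $\Gamma$ and killed by $\epsilon$. This gives $\|f\|\le\theta$, a contradiction.
\end{proof}

\begin{proof}[Proof of Proposition \ref{Prop:Generation}]
Put $\Gamma=\langle\phi\rangle$. By Lemma \ref{Lem:Linear}, $\Gamma\subset\phi^a(K)Z(K)$ for some $a$. Modulo $Z^0(K)$, the conjugating elements in Lemma \ref{Lem:Conjugates} can therefore be taken in $\phi^a(K)$. So $\Gamma\subset\phi^b(K)Z^0(K)$ with $b=2d(2a+2)$. As $Z^0$ is central, the same lemma now gives $\Gamma=\phi^m(K)$ with $m=2d(2b+2)$.
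\end{proof}

We shall also need the following version of Schreier's argument.

\begin{lemma}\label{Lem:Schreier}
Let $\pi\colon G\to G'$ be a smooth surjective homomorphism with discoidal kernel $U$, and let $C\subset G(K)$ be bounded. If $\pi(C)$ generates a bounded subgroup, then so does $C$.
\end{lemma}

\begin{proof}
We may assume $C$ symmetric. Since $\pi$ is open, there is a bounded set $C'\ni e$ whose image is the group generated by $\pi(C)$. The set $E=U(K)\cap C'CC'^{-1}$ is bounded, so it lies in a polydisc subgroup $B$ of $U$. From $C'C\subset EC'$ one gets $C^m\subset B(K)C'$ for all $m$.
\end{proof}

\section{Separable groups without cocharacters}

\subsection{Statement}

\begin{theorem}\label{Thm:Discoidal}
If $G$ is separable and has no non-trivial cocharacter, then $G$ is discoidal.
\end{theorem}

\subsection{Formal subgroups of separable groups}

\begin{lemma}\label{Lem:Points}
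Suppose $G$ separable. Two points of $G$ inducing the same seminorm on $\cO(G)$ are equal. On any compact analytic domain, finitely many functions of $\cO(G)$ define an injective map with zero-dimensional fibres.
\end{lemma}

\begin{proof}
The equations $f(g)=f(h)$, for $f\in\cO(G)$, define a closed analytic subset $E\subset G\times G$. By translation its $K$-points are diagonal, so $E$ is the diagonal. If $x$ and $x'$ induce the same seminorm, amalgamate $\cH(x)$ and $\cH(x')$ over the completed residue field of that seminorm. This gives a point of $E$ projecting to $x$ and $x'$, so $x=x'$. Over a compact analytic domain, finitely many of the equations define $E$.
\end{proof}

\begin{proposition}\label{Prop:Formal}
Suppose $G$ separable. Let $\phi$ be a thick pointed block such that $\rho(\langle\phi\rangle)$ is bounded. Then $\langle\phi\rangle=B(K)$ for a formal subgroup $B$, which contains the image of $\phi$.
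\end{proposition}

\begin{proof}
By Proposition \ref{Prop:Generation}, $\Gamma=\langle\phi\rangle$ equals $\psi(K)$ for a thick block $\psi$. The image $y$ of the generic point satisfies $|f(y)|=\sup_\Gamma|f|$ for $f\in\cO(G)$. This seminorm is invariant under translations by $\Gamma$, so $y$ is too, by Lemma \ref{Lem:Points}. Now apply Lemma \ref{Lem:Weil}.
\end{proof}

\begin{lemma}\label{Lem:Affine}
Let $B$ be a formal subgroup of $G$ contained in an affinoid domain $W$. Let $A\subset\cO(W)$ be a subalgebra separating the $K$-points of $B$. Suppose that its image in $\cO(B)$ is stable under inversion and under left and right translations by $B(K)$. Then $\tilde B$ is affine, $B$ is affinoid, and $\cO(W)$ has dense image in $\cO(B)$.
\end{lemma}

\begin{proof}
Let $y$ be the generic point of $B$. The reductions of the $f\in A$ with $|f(y)|\le1$ form a subalgebra $\tilde A$ of $\cO(\tilde B)$. By the stability assumption it is a Hopf subalgebra.

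Finitely many elements of $A$ define a map $h\colon B\to\bbA^N$ with zero-dimensional fibres, so $\delta(h(y))=d$. The residue field of $\cH(h(y))$ consists of quotients of elements of $\tilde A$. Hence $\tilde A$ has transcendence degree $d$. Now $\tilde A$ is finitely generated, and $\tilde B\to\Spec\tilde A$ is a faithfully flat homomorphism \cite[III.3.7--8]{DG}. Its kernel is finite, so the map is finite. Thus $\tilde B$ is affine and $B$ is affinoid.

Let $f_1,\dots,f_r\in A$ lift generators of $\tilde A$. They define a finite map from $B$ to the unit polydisc. So $B$ is finite over the Weierstrass domain $W'=\{|f_i|\le1\}$ of $W$. An affinoid domain that is finite over $W'$ is a union of connected components of $W'$, and the density follows.
\end{proof}

\begin{corollary}\label{Cor:DiscoidalStein}
A discoidal group $\bigcup B_n$ is Stein, and $\cO(B_{n+1})$ has dense image in $\cO(B_n)$.
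\end{corollary}

\begin{proof}
Apply the lemma with $W=B_{n+1}$ and $A=\cO(W)$, and then Theorem \ref{Thm:Stein}.
\end{proof}

\begin{proposition}\label{Prop:Enlarge}
Suppose $G$ separable and let $B$ be a formal subgroup.
\begin{enumerate}
\item $B$ is affinoid, and $B=\{x\in G:|f(x)|\le\sup_B|f|\text{ for all }f\in\cO(G)\}$.
\item If $\tilde B$ is unipotent, then $B$ lies in the interior of a formal subgroup.
\end{enumerate}
\end{proposition}

\begin{proof}
(1) Let $x$ satisfy the inequalities. They persist after extending scalars to a large field $K'$, because $\cO(G)\otimes K'$ is dense in $\cO(G_{K'})$ and the supremum on $B_{K'}$ is the tensor norm. So we may assume $x\in G(K)$. Applying them to right translates of $f$ gives $\sup_{xB}|f|\le\sup_B|f|$. The same holds for $x^{-1}$, so equality holds. By Lemma \ref{Lem:Points}, the generic points of $xB$ and $B$ coincide, and $x\in B$.

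Let $C$ be a compact analytic domain which is a neighbourhood of $B$. By the above and compactness, there are $f_1,\dots,f_N\in\cO(G)$ with $|f_i|<1$ on $B$ and $\max|f_i|>1$ on the topological boundary of $C$. Adding more functions, we may assume that $(f_i)$ has zero-dimensional fibres on $C$. Then $W=C\cap\{|f_i|\le1\}$ is compact and without boundary over the unit polydisc, hence finite over it. So $W$ is an affinoid neighbourhood of $B$, and Lemma \ref{Lem:Affine} applies with $A=\cO(G)$.

(2) Approximating the coordinates of the polydisc $B$, we get a map $t\colon W\to\bbA^d$ which restricts to an isomorphism of $B$ onto the unit polydisc. At the points of $B$, the map $t$ is \'etale with trivial residue extensions, hence a local isomorphism. Being injective on the compact set $B$, it is an isomorphism on a neighbourhood. So $B$ has a basis of neighbourhoods $D_r$, for $r>1$ close to $1$, which are polydiscs of radius $r$. These are blocks.

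After a conjugation, $\rho(B)$ has integral entries and upper unitriangular reduction. After a further conjugation by a diagonal matrix, $|\rho-1|<1$ on $B$. This inequality persists on some $D_r$. So $\rho(\langle D_r\rangle)\subset\GL_n(R)$, and Proposition \ref{Prop:Formal} applies.
\end{proof}

\subsection{Extension of formal tori}
If $B$ is a formal subgroup, any homomorphism from a $k$-torus to $\tilde B$ lifts to a homomorphism $\hat T\to B$ \cite[Exp.~IX, 3.6]{SGA3}. Let $\eta$ be the generic point of $\hGm$.

\begin{lemma}\label{Lem:Tori}
Let $\lambda\colon\hGm\to G$ be a homomorphism. A non-zero multiple of $\lambda$ extends to a cocharacter in each of the following cases:
\begin{enumerate}
\item $\lambda$ extends to a morphism on a neighbourhood of $\eta$ in $\Gm$;
\item $\characteristic K=0$;
\item $G$ is separable.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) The map extends to an annulus $r^{-1}<|t|<r$. By the identity principle, $\lambda(st)=\lambda(s)\lambda(t)$ whenever $s$, $t$ and $st$ lie in the annulus. Fix $a\in K$ with $1<|a|<r$ and extend by $\lambda(a^mt)=\lambda(a)^m\lambda(t)$.

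For (2) and (3) we may assume $\lambda$ non-trivial. Replace $G$ by the smallest closed analytic subset containing $\lambda(R^\times)$, which is a smooth connected commutative subgroup.

(2) Choose an \'etale map $f$ to $\bbA^d$ near $\lambda(\eta)$, and approximate $f(\lambda(\eta))\in\cH(\eta)^d$ by rational functions. The approximation lifts to an $\cH(\eta)$-point of $G$ as close to $\lambda(\eta)$ as we wish. Since $f$ is \'etale, this point spreads to a morphism $\gamma\colon\Omega\to G$ on a neighbourhood of $\eta$. We can thus arrange that $\gamma=\lambda\exp(h)$ on a dense formal open $X\subset\hGm$, with $h\colon X\to\Lie G$ small. Shrinking, assume that $\Omega$ is the complement in $\mathbb P^1$ of one closed disc in each residue class missing from $X$.

Let $\omega$ be the Maurer--Cartan form, so that $\lambda^*\omega=\xi\,dt/t$ with $\xi\in\Lie G$. The form $\gamma^*\omega-\xi\,dt/t$ on $\Omega$ equals $dh$ on $X$. Its residues therefore vanish, and it is exact on $\Omega$ by the Mittag-Leffler decomposition. So $h$ extends to $\Omega$. Then $\gamma\exp(-h)$ extends $\lambda$ near $\eta$, and (1) applies.

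(3) For $f\in\cO(G)$, expand $f(g\lambda(t))=\sum_jf_j(g)t^j$. Then $f=\sum f_j$, and $f_j$ has weight $j$ under $\hGm$. Pull-back along $\lambda$ is injective on $\cO(G)$. So each non-zero weight space is spanned by a character of $G$ restricting to $t^j$. These characters are the powers of a single one, $\chi$, with $\chi\circ\lambda=t^a$ and $a\neq0$.

By separability $\chi\colon G\to\Gm$ is injective, so $\dim G=1$ and $\chi$ is open. Its image is a subgroup containing a neighbourhood of $\eta$, hence is $\Gm$. So $\chi$ is a homeomorphism, and is finite and flat. If $N$ is its degree, the $N$-th power map of $G$ factors as $\mu\circ\chi$ for a cocharacter $\mu$. Then $\lambda(t)^N=\mu(t^a)$.
\end{proof}

\subsection{Proof of Theorem \ref{Thm:Discoidal}}
By Proposition \ref{Prop:Enlarge} and Lemma \ref{Lem:Tori}, the reduction of a formal subgroup is affine and contains no torus. So every formal subgroup is a polydisc subgroup and lies in the interior of another one.

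Let $P$ range over the conjugates of the affinoid group with $K$-points $\GL_n(R)$, and put $G_P=\rho^{-1}(P)$. This is a closed subset of $G$ and a neighbourhood of $e$. By the maximum principle, a block lies in $G_P$ as soon as its generic point does. By Proposition \ref{Prop:Formal}, applied to their product with a small polydisc around $e$, finitely many pointed blocks in $G_P$ lie in a single formal subgroup.

We shall also use the following form of Burnside's argument.
\begin{itemize}
\item[$(*)$] Let $\Delta\subset\GL_n(K)$ be generated by a bounded symmetric set. If all eigenvalues of all elements of $\Delta$ have absolute value $1$, then $\Delta$ is bounded.
\end{itemize}
Indeed, on an irreducible subquotient $\Delta$ spans all endomorphisms and has bounded traces, so it is bounded there. Thus $\Delta$ is block triangular with diagonal blocks integral in suitable bases. Rescaling the bases makes the generators integral.

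\begin{claim}
Every $g\in G(K)$ lies in a formal subgroup.
\end{claim}

\begin{proof}[Proof of the Claim]
Any two $K$-points of a connected space are joined by a chain of smooth connected curves; see \cite[Theorem 4.1.1]{Ber07} or \cite[Proposition A.2]{ALY}. Since $K$ is large, every point of a smooth curve is rational or divisorial. So there is a path $\gamma\colon[0,1]\to G$ from $e$ to $g$ such that each $\gamma(s)$ is the image of the generic point of a block $\phi_s$. Let $J$ be the set of $t$ such that $\gamma([0,t])\subset G_P$ for some $P$. It is an interval containing $0$.

\emph{If $t\in J$, then $\gamma([0,t])$ lies in a formal subgroup.} Fix $P$ with $\gamma([0,t])\subset G_P$. For $s\le t$, choose $h\in\phi_s(K)\subset G_P(K)$. The pointed block $\phi_sh^{-1}$ lies in $G_P$, hence in the interior of a formal subgroup $B'$. The identity component $B''$ of the affinoid group $B'\cap G_P$ is a formal subgroup. A connected neighbourhood of $s$ in $[0,t]$ is mapped into $(B'\cap G_P)h$, hence into a single coset of $B''$. Finitely many such neighbourhoods cover $[0,t]$, and the corresponding groups $B''\subset G_P$ lie in one formal subgroup $B$. Two cosets of $B$ by $K$-points are equal or disjoint, so $\gamma([0,t])\subset B$.

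\emph{The set $J$ is open.} Indeed, $B$ lies in the interior of a formal subgroup, and the latter lies in some $G_{P'}$ by compactness.

\emph{The set $J$ is closed.} Suppose $[0,\tau)\subset J$, and let $\Delta$ be generated by the sets $\rho(\phi_s(K))$ for $s<\tau$. Each element of $\Delta$ lies in some $P$, so its eigenvalues have absolute value $1$. The generators and their inverses are bounded, by the maximum principle and the compactness of the path. By $(*)$, $\Delta$ lies in a single $P$. Then $\gamma([0,\tau))$ lies in the closed set $G_P$, and $\tau\in J$.

Hence $1\in J$, which proves the Claim.
\end{proof}

By the Claim, all eigenvalues of all elements of $\rho(G(K))$ have absolute value $1$. By $(*)$ and Proposition \ref{Prop:Formal}, any finite family of pointed blocks lies in a formal subgroup. The same then holds for arbitrary blocks: translate each by one of its $K$-points and use the Claim.

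Let $C$ be a finite union of affinoid domains. Their Shilov boundaries form a finite set of divisorial points, which therefore lies in a formal subgroup $B$. Proposition \ref{Prop:Enlarge} (1) gives $C\subset B$. Since $G$ is countable at infinity, it is discoidal. \qed

\section{The reductive quotient}

\subsection{The part generated by cocharacters}
In this subsection $G$ need not be separable.

\begin{lemma}\label{Lem:Algebraic}
Let $\pi\colon G\to L$ be a homomorphism to a connected affine algebraic group which is generated by the images of cocharacters of $G$. Then $Q=G/(\ker\pi)^0$ is an algebraic group, finite and surjective over $L$.
\end{lemma}

\begin{proof}
A finite product of cocharacters gives a map $w\colon\Gm^M\to G$ such that $\pi\circ w$ is a surjective algebraic map \cite[Proposition 2.2]{Bor}. Choose a locally closed subvariety $\Omega'\subset\Gm^M$ which is finite, flat and surjective over a dense open $\Omega\subset L$. Let $Q_\Omega$ be the preimage of $\Omega$ in $Q$. It is smooth and connected, and its fibres over $\Omega$ are zero-dimensional.

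The map $\Omega'\to Q_\Omega$ is finite, so its image is a closed analytic subset of dimension $\dim L\ge\dim Q$. Hence it is surjective. Thus $Q\to L$ is finite over $\Omega$, and everywhere by translation. Let $F$ be its kernel, a finite group scheme with infinitesimal part $F_{\inf}$.

The finite \'etale cover $Q_1=Q/F_{\inf}$ of $L$ becomes trivial over $\Omega'$. Its descent datum is locally constant, hence algebraic. So $Q_1$ is algebraic over $\Omega$, and is the normalization of $L$ in a finite extension of its function field. The graph of its group law is open and closed in the preimage of the graph of the law of $L$. So $Q_1$ is an algebraic group.

If $F_{\inf}$ is non-trivial, it is killed by an iterated Frobenius morphism $Q\to Q^{(a)}$. Then $Q^{(a)}$ is a quotient of $Q_1$ by a finite subgroup scheme. So $Q^{(a)}$ is algebraic, and so is $Q$ because $K$ is perfect.
\end{proof}

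\begin{proposition}\label{Prop:Reductive}
There is a closed smooth connected normal subgroup $U\subset G$ with the following properties. The quotient $G/U$ is a reductive algebraic group generated by the images of cocharacters of $G$, and a cocharacter of $G$ lies in $U$ if and only if it is central.
\end{proposition}

\begin{proof}
Let $H$ be the Zariski closure of $\rho(G(K))$, a connected algebraic group. The images of the cocharacters of $G$ generate a connected normal algebraic subgroup $N\subset H$. Let $N'$ be the image of $N$ in the reductive quotient $H'$ of $H$. Choose a connected normal subgroup $N''\subset H'$ such that $N'\times N''\to H'$ is an isogeny, and set $L=H'/N''$. The map $N\to L$ is surjective and its kernel contains no non-trivial torus.

Let $U$ be the reduced identity component of the kernel of $G\to L$. By Lemma \ref{Lem:Algebraic}, $G/U$ is algebraic and isogenous to $L$. It is therefore reductive and generated by images of cocharacters. A cocharacter lies in $U$ exactly when it is killed by $\rho$. This means that it lies in $Z^0$, that is, that it is central.
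\end{proof}

\subsection{The central torus}

\begin{lemma}\label{Lem:Central}
Suppose $G$ separable, and let $\lambda\colon T\to G$ be a homomorphism from a torus with central image. Then $\lambda(T)$ is a closed subtorus of $G$, and $G/\lambda(T)$ is separable.
\end{lemma}

\begin{proof}
By Laurent expansion, every function on $G$ is a convergent sum of eigenfunctions of $T$. Let $M$ be the set of weights that occur. By translation, each $\chi\in M$ is the weight of a function $u_\chi$ with $u_\chi(e)=1$, and then $u_\chi\circ\lambda=\chi$. The set $M$ is a group: multiply functions, and compose them with inversion.

By separability, $\lambda$ is trivial on the subtorus killed by $M$. Dividing by it, we may assume that $M$ has finite index. The identities $u_\chi\circ\lambda=\chi$ then show that $\lambda$ is finite. So $T/\ker\lambda$ is a closed subtorus of $G$.

Suppose all invariant functions take the same value at $e$ and at $g\in G(K)$. For $f$ of weight $\chi$ we have $f(g)u_{-\chi}(g)=f(e)$. So $f(g)=c(\chi)f(e)$ for a homomorphism $c\colon M\to K^\times$. This homomorphism is evaluation at some $t\in T(K)$. Then all functions agree at $g$ and $\lambda(t)$, so $g=\lambda(t)$.
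\end{proof}

\begin{corollary}\label{Cor:Central}
Suppose $G$ separable. Let $U\subset G$ be a closed smooth connected subgroup all of whose cocharacters are central in $G$. Then they generate a closed central torus $T$, and $U/T$ is discoidal.
\end{corollary}

\begin{proof}
Take a closed torus $T\subset U$ of maximal dimension. By Lemma \ref{Lem:Central} it contains all cocharacters of $U$, and $U/T$ is separable. By Theorem \ref{Thm:Discoidal}, it suffices to lift every cocharacter of $U/T$ to $U$.

Line bundles on $\Gm$ are trivial \cite{Laz62}, so a cocharacter lifts to a map $\sigma\colon\Gm\to U$ with $\sigma(1)=e$. The map $\sigma(s)\sigma(t)\sigma(st)^{-1}$ from $\Gm^2$ to $T$ is given by invertible functions, that is, by monomials. It is trivial for $s=1$ and for $t=1$, hence everywhere.
\end{proof}

Combining this with Proposition \ref{Prop:Reductive} gives the implication (2) $\Rightarrow$ (4) of the Main Theorem.

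\begin{proposition}\label{Prop:Structure}
Suppose $G$ separable, and let $U$ be as in Proposition \ref{Prop:Reductive}. Then $U$ contains a closed torus $T$, central in $G$, such that $U/T$ is discoidal.
\end{proposition}

\section{Extensions by discoidal groups}

\subsection{Statement}

\begin{proposition}\label{Prop:Converse}
Suppose $G$ has closed smooth normal subgroups $T\subset U$, with $T$ a central torus, $U/T$ discoidal and $G/U$ reductive algebraic. Then $G$ is Stein.
\end{proposition}

By Theorem \ref{Thm:Stein} (3), we may assume $T$ trivial. The proof depends on the characteristic.

\subsection{Proof in positive characteristic}
Here the nature of the quotient plays no role.

\begin{lemma}\label{Lem:Frobenius}
Suppose $\characteristic K=p>0$. Let $\pi\colon G\to G'$ be a smooth surjective homomorphism with discoidal kernel $U=\bigcup B_m$. If $G'$ is Stein, so is $G$.
\end{lemma}

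\begin{proof}
Let $Y\subset G'$ be an affinoid domain. Choose a quasi-\'etale affinoid cover $Y'\to Y$ over which $\pi$ has a section. This gives a cocycle $c\colon Y'\times_YY'\to U$, with values in some $B_m$. The connected set $B_m$ lies in the interior of $B_{m+1}$, hence in the residue class of $e$. So $\|c\|<1$ in coordinates of $B_{m+1}$ centred at $e$. The image of $c$ under the iterated Frobenius $U\to U^{(a)}$ is a cocycle of norm $\|c\|^{p^a}$, with values in a polydisc group.

The additive \v Cech complex $(\cO(Y'\times_Y\cdots\times_YY'),\partial)$ is exact in positive degrees \cite[\S2.1]{CT09}. By the open mapping theorem there is $A\ge1$ such that every $1$-cochain $z$ has a $0$-cochain $b$ with
\[\|b\|\le A\|z\|,\qquad\|z-\partial b\|\le A\|\partial z\|.\]
The law of a polydisc group is $x+y$ plus terms of degree at least $2$ with integral coefficients. So a cocycle $z$ for this law, of norm $\theta<A^{-2}$, satisfies $\|\partial z\|\le\theta^2$. Twisting by $b$ turns it into a cocycle of norm at most $A^2\theta^2$. Iterating shows that $z$ is a coboundary.

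For large $a$, the image of $c$ in $U^{(a)}$ is thus a coboundary. This yields an equivariant map $\pi^{-1}(Y)\to Y\times U^{(a)}$. It is finite, because over $Y'$ it becomes the Frobenius of $U$. By Corollary \ref{Cor:DiscoidalStein}, $\pi^{-1}(Y)$ is exhausted by affinoids in which its global functions are dense.

Now exhaust $G'$ by affinoids $Y_j$, each a Weierstrass domain in the interior of the next. Then $\pi^{-1}(Y_j)$ is cut out in $\pi^{-1}(Y_{j+1})$ by inequalities $|f|\le1$. So functions on the latter are dense in functions on the former. Choosing inductively a large enough member of the exhaustion of each $\pi^{-1}(Y_j)$, we exhaust $G$ by affinoids with dense restriction maps. Theorem \ref{Thm:Stein} concludes.
\end{proof}

\subsection{Lifting subgroups}
In this subsection the characteristic is arbitrary, and $\pi\colon G\to G'$ is a smooth surjective homomorphism whose kernel $U$ is \emph{discoidal or discrete}.

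\begin{lemma}\label{Lem:LiftFormal}
Let $B'$ be a polydisc subgroup of $G'$, or let $G'$ be a torus and $B'=\hat G'$. Let $C$ be a compact analytic domain in the identity component of $\pi^{-1}(B')$. Then $C$ lies in a formal subgroup $P$ with $\pi(P)=B'$, such that $\tilde P\to\tilde B'$ is surjective and its kernel has unipotent reduced identity component.
\end{lemma}

\begin{proof}
Suppose $U$ discrete, hence central. The identity component $P$ of $\pi^{-1}(B')$ is an \'etale torsor over $B'$ under a discrete abelian group $\Delta$. Near each point of $B'$ it is induced from a torsor under a finite subgroup of $\Delta$. By compactness, $P/\Delta_0\to B'$ is a topological covering for some finite $\Delta_0$. As $B'$ is contractible \cite[\S6.1]{Ber90}, we get $\Delta=\Delta_0$. So $P$ is a connected affinoid group finite over $B'$, as required.

Suppose $U$ discoidal. Choose a divisorial point of $G$ above $\eta_{B'}$, and a block domain $X\subset\pi^{-1}(B')$ with this generic point. The group $\Gamma=\langle XX^{-1}\rangle$ maps onto $B'(K)$, and is bounded by Lemma \ref{Lem:Schreier}. By Proposition \ref{Prop:Generation}, $\Gamma=\psi(K)$ for a power $\psi$ of $XX^{-1}$.

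Take a polydisc subgroup $B_1$ of $U$ containing the bounded sets $\Gamma\cap U(K)$ and $\Gamma C(K)\cap U(K)$. Its conjugates under $\Gamma$ are the $K$-points of a block in $U$. By Proposition \ref{Prop:Formal} they generate a formal subgroup $B$ of $U$, normalized by $\Gamma$. It is a polydisc subgroup, since $U$ is separable and receives no non-trivial homomorphism from $\hGm$.

Let $P$ be the image of the block $\psi B$. The $K$-points of this block give the group $\Gamma B(K)$, which contains $C(K)$ and meets $U(K)$ in $B(K)$. Two $K$-points of $P$ with the same image in $B'$ differ by an element of $B$. By density in the affinoid fibre product, the same is true over any extension of $K$. So the fibre of $P$ over $\eta_{B'}$ becomes a coset of $B$ after extending scalars. The generic point of $\psi B$ maps to the point of $P$ below the generic point of this coset. That point is fixed by all translations by $\Gamma B(K)$, so $P$ is a formal subgroup by Lemma \ref{Lem:Weil}.

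Finally, $\tilde P\to\tilde B'$ is dominant, hence surjective, with kernel of dimension $\dim U$. This kernel contains the image of $\tilde B\to\tilde P$, which is a finite map because $B$ is closed analytic in $P$.
\end{proof}

\begin{corollary}\label{Cor:Lift}
\begin{enumerate}
\item If $U'\subset G'$ is a closed discoidal subgroup, then $\pi^{-1}(U')^0$ is discoidal.
\item If $S'\subset G'$ is a closed torus, there is a homomorphism $S\to G$ from a torus inducing an isogeny $S\to S'$.
\end{enumerate}
\end{corollary}

\begin{proof}
(1) Any compact subset of $\pi^{-1}(U')^0$ has a connected compact neighbourhood containing $e$. By Lemma \ref{Lem:LiftFormal} it lies in the interior of a formal subgroup with unipotent reduction.

(2) We may assume $G'=S'$. Let $P$ be given by Lemma \ref{Lem:LiftFormal}. A maximal torus of $\tilde P$ maps isogenously onto the reduction of $\hat S'$, and it lifts to a homomorphism $\hGm^r\to P$. Lemma \ref{Lem:Tori} applies to each factor. Case (1) applies if $U$ is discrete, since $\pi$ is then \'etale. Case (2) applies in characteristic $0$. Otherwise case (3) applies, by Lemma \ref{Lem:Frobenius}. The resulting cocharacters commute by the identity principle.
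\end{proof}

\subsection{Proof in characteristic zero}
Let $L=G/U$, and let $L'$ be the simply connected cover of its derived group. Lift a maximal torus of $L$, up to isogeny, to a homomorphism $S\to G$. By Mostow's theorem \cite{Mos56}, a diagonalizable group of automorphisms of a Lie algebra stabilizes a Levi subalgebra. So there is an $S$-stable subalgebra $\mathfrak s\subset\Lie G$ mapping isomorphically onto $\Lie L'$.

For a root vector $e_\alpha\in\mathfrak s$, the map $a\mapsto\exp(ae_\alpha)\in G$ is defined for small $a$. Conjugation by $S$ rescales $a$ by a non-trivial character, so the map extends to a homomorphism $\mathbb G_a\to G$.

A word in root subgroups thus defines maps $w\colon\bbA^M\to L'$ and $w_G\colon\bbA^M\to G$. The Maurer--Cartan forms satisfy $w_G^*\omega_G=w^*\omega_{L'}$, since in both groups $\exp(ae_\alpha)$ acts on $\mathfrak s$ by $\exp(a\operatorname{ad}e_\alpha)$. For a suitable word, $w$ has an algebraic section over the big cell $\Omega$. Indeed, each $\alpha^\vee(t)$ is a product of root elements whose parameters are Laurent polynomials in $t$. We obtain $\Phi\colon\Omega\to G$ with $\Phi^*\omega_G=\omega_{L'}$, and we normalize it by $\Phi(e)=e$.

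In characteristic $0$, two maps from a smooth connected space to a group which pull back the Maurer--Cartan form to the same form differ by a left translation. So for $g\in L'(K)$, a left translate of $x\mapsto\Phi(g^{-1}x)$ agrees with $\Phi$ on $\Omega\cap g\Omega$. These maps glue to $\Phi\colon L'\to G$. By the same uniqueness, $\Phi$ lifts the natural map $L'\to L$.

Let $S_1\subset S$ be the subtorus above the connected centre of $L$. The map
\[L'\times S_1\times U\longrightarrow G,\qquad(l,s,u)\longmapsto\Phi(l)su,\]
is the base change of the isogeny $L'\times S_1\to L$, so it is finite and surjective. Its source is Stein, hence so is $G$. \qed

\medskip
Conditions (1), (2) and (4) of the Main Theorem are now known to be equivalent.

\section{Quotients and extensions of Stein groups}\label{Sec:Last}

\subsection{Proof of Theorem \ref{Thm:Morimoto}}

\begin{lemma}\label{Lem:CentralExt}
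Let $A\subset G$ be a closed smooth central subgroup which is a torus, or discoidal, or discrete. If $G'=G/A$ is Stein, so is $G$.
\end{lemma}

\begin{proof}
The case of a torus is Theorem \ref{Thm:Stein} (3). Otherwise let $T'\subset U'\subset G'$ be as in Proposition \ref{Prop:Structure}, and lift $T'$ to $T\to G$ by Corollary \ref{Cor:Lift}. This map is finite. It is central, because commutation with $g\in G(K)$ is a homomorphism $T\to A$, and $A$ has no cocharacters. The kernel of $G/T\to G'/T'$ is a quotient of $A$ by a finite group scheme, so it is discrete or discoidal (Corollary \ref{Cor:Image}). By the torus case we may assume $T'$ trivial.

The identity component $U$ of the preimage of $U'$ is discoidal, by Corollary \ref{Cor:Lift}. The map $G/U\to G'/U'$ is \'etale with discrete kernel, so tori lift along it. By Lemma \ref{Lem:Algebraic}, $G/U$ is a reductive algebraic group, and Proposition \ref{Prop:Converse} applies.
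\end{proof}

Let $G_0$ be the reduced common zero locus of the functions vanishing at $e$. By translation, its $K$-points are the $g$ such that $f(xgx')=f(xx')$ for all $f\in\cO(G)$ and $x,x'\in G(K)$. So $G_0$ is a closed normal subgroup, and $\cO(G/G_0)=\cO(G)$. The group $G/G_0$ is separable, hence Stein. All the jet representations are trivial on $G_0$, so $G_0$ is central.

Put $H=(G_0)^0$, and let $H_0\subset H$ be defined in the same way. The commutative separable group $H/H_0$ is an extension of a discoidal group by a torus (Corollary \ref{Cor:Central}), and $G_0/H$ is discrete. Three applications of Lemma \ref{Lem:CentralExt} show that $G/H_0$ is Stein. Hence $G_0\subset H_0$. So $G_0=H=H_0$ is connected and has only constant functions. \qed

\medskip
In particular, $G$ is Stein as soon as $G_0$ lies in a Stein subgroup, for $G_0$ is then trivial. This proves (3) $\Rightarrow$ (1) in the Main Theorem, and (1) $\Rightarrow$ (3) is clear.

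\subsection{Proof of Theorem \ref{Thm:Quotient}}
If $Q$ is Stein, then $G_0$ maps trivially to $Q$, so $G_0\subset N$. If $N$ is Stein as well, $G$ is therefore Stein. Conversely, suppose $G$ Stein. The closed subgroup $N$ is Stein, and it remains to treat $Q$.

\smallskip
\emph{Reduction to $N$ discoidal.} Let $\pi\colon G\to L=G/U$ be as in Proposition \ref{Prop:Reductive}. The cocharacters of $N$ generate a connected normal subgroup $L_1\subset L$. Choose a connected normal $L_2$ such that $L_1\times L_2\to L$ is an isogeny. Put $G_2=\pi^{-1}(L_2)$ and $N_2=(N\cap G_2)^0$. By Lemma \ref{Lem:Algebraic}, $N/N_2$ is finite and surjective over $L/L_2$. So $G_2/N_2\to Q$ is surjective with finite kernel, and it suffices to treat $G_2/N_2$.

The cocharacters of $N_2$ lie in $U$, so they are central. Divide $G_2$ and $N_2$ by the torus they generate. By Lemma \ref{Lem:Central} and Corollary \ref{Cor:Central}, the first quotient is Stein and the second is discoidal.

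\smallskip
\emph{The case of discoidal $N$.} Let $U_Q\subset Q$ be given by Proposition \ref{Prop:Reductive}. By Proposition \ref{Prop:Converse}, it suffices to find a closed torus in $U_Q$, central in $Q$, with discoidal quotient. Let $H\subset G$ be the preimage of $U_Q$. It is a smooth connected Stein group whose cocharacters become central in $Q$. Apply Proposition \ref{Prop:Structure} to $H$, and rename the resulting data $T\subset U\subset H$ and $\pi\colon H\to L=H/U$.

As $L$ is generated by cocharacters of $H$, the commutator subgroup of $L(K)$ lies in $\pi(N(K))$. Each element of $N(K)$ has bounded powers. So $L$ is a torus and $\pi(N)\subset\hat L$. Choose a product of cocharacters $\lambda\colon\Gm^a\to H$ such that $\pi\circ\lambda$ is an isogeny. The formula $\sigma(s,t)=\lambda(s)t$ defines a homomorphism $\sigma\colon\Gm^a\times T\to U_Q$, with image central in $Q$.

\begin{claim}
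The map $\sigma$ is topologically proper.
\end{claim}

\begin{proof}[Proof of the Claim]
Bounded sets lift from $U_Q$ to $H$. So it suffices to bound the $K$-points $(s,t)$ with $\lambda(s)t\in C\,N(K)$, where $C\subset H(K)$ is a fixed bounded set. Applying $\pi$ bounds $s$. Hence $t=cn$, where $n\in N(K)$ and $c$ lies in a fixed bounded set $C_1\subset\pi^{-1}(\hat L)$.

By Lemma \ref{Lem:Schreier}, the image of $C_1$ in $H/T$ generates a bounded subgroup. Lift this subgroup to a bounded set $C_2\supset C_1$. Then $C_2C_2\subset C_2E$ for a bounded set $E\subset T(K)$. As $t$ is central,
\[t^j=c^jn^j\in E^{j-1}C_2\,n^j\qquad(j\ge1).\]
The powers of $n$ are bounded. So $t^j\in E^{j-1}E'$ for a bounded set $E'\subset T(K)$ independent of $j$. Taking $j$-th roots gives $|\chi(t)|\le\sup_E|\chi|$ for every character $\chi$ of $T$. This bounds $t$.
\end{proof}

Thus $\sigma$ is finite, and its image is a closed torus $S\subset U_Q$, central in $Q$. Since $H=\lambda(\Gm^a)U$, the map $U/T\to U_Q/S$ is surjective. By Corollary \ref{Cor:Image}, $U_Q/S$ is discoidal. \qed

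\appendix
\section{Stein spaces and quotient spaces}

\begin{theorem}\label{Thm:Stein}
Consider separated analytic spaces without boundary, countable at infinity and of bounded embedding dimension, over any complete non-trivially valued field.
\begin{enumerate}
\item Such a space is Stein if and only if it is exhausted by an increasing sequence of affinoid domains whose restriction maps have dense image.
\item Being Stein is invariant under extension of scalars. For a finite surjective morphism, the source is Stein if and only if the target is.
\item A torsor under a split torus over a Stein space is Stein.
\item For a complete extension $K'$ of $K$, the image of $\cO(X)\otimes_KK'$ is dense in $\cO(X_{K'})$.
\end{enumerate}
\end{theorem}

For (1) and (2), see \cite[Theorem 1.12 and Corollaries 1.14--1.16]{MP21}, together with L\"utkebohmert's embedding theorem \cite{Lut73}, as recalled in \cite[Appendix A]{Mac20}. Statement (3) follows by induction from the case of $\Gm$, proved in the same appendix. Statement (4) is part of \cite[Theorem A.5]{MP21}.

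\begin{proposition}\label{Prop:Quotients}
Suppose $K$ large. Let $N$ be a closed smooth subgroup of a smooth analytic group $G$. Then $G/N$ exists as a smooth separated space, and $G\to G/N$ is an $N$-torsor for the \'etale topology. If $N$ is normal, $G/N$ is an analytic group.
\end{proposition}

\begin{proof}
Call a smooth equidimensional locally closed subspace $\Sigma\subset G$ a \emph{slice} if the product map $\mu\colon\Sigma\times N\to G$ is smooth. For instance, $G$ is a slice. We show that each $x\in G$ lies in the image of a slice for which $\mu$ is \'etale. Suppose $x$ lies in the image of a slice with $\mu$ of relative dimension $r>0$.

The fibre $\mu^{-1}(x)$ is a smooth closed subspace of $\Sigma_{\cH(x)}$. Choose a point of it, with image $s\in\Sigma$, and an affinoid neighbourhood $W$ of $s$ in $\Sigma$. Let $F$ be the connected component, through the chosen point, of the part of the fibre above the interior of $W$.

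Some $f\in\cO(W)$ has non-constant absolute value on $F$. Otherwise $F$ would map to the single point $s$, and so be compact. But it has no boundary, has positive dimension and lies in an affinoid. Perturbing $f$, we may assume that $df$ does not vanish identically on $F$. The locus $F'\subset F$ where $df\ne0$ is dense and connected. So $f(F')$ is a connected open subset of the affine line over $\cH(x)$, on which the absolute value is not constant. It contains the generic point of a circle centred at $0$, hence some $c\in K$.

At a point of $F'$ where $f=c$, the map $\{f=c\}\times N\to G$ is smooth. By equivariance, an open subset of $\{f=c\}$ is a slice. Its image contains $x$ and its relative dimension is $r-1$. We conclude by induction.

Let $\Sigma$ be a disjoint union of such slices, with $\Sigma\times N\to G$ \'etale and surjective. The relation $s^{-1}s'\in N$ is the closed subspace $\Sigma\times_G(\Sigma\times N)$ of $\Sigma\times\Sigma$, and it is \'etale over $\Sigma$. By Conrad and Temkin \cite[Theorem 1.2.2]{CT09}, an \'etale equivalence relation whose diagonal is a closed immersion has a separated quotient. Call it $Q$. The map $\Sigma\times N\to Q$ descends to $G\to Q$, and $G\times_Q\Sigma=\Sigma\times N$. When $N$ is normal, the group law descends as well.
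\end{proof}

\end{document}
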